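# Locating the Collapse of the Blume–Capel Spin Glass with Closed-Form Replica Symmetry Breaking Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the infinite-range Blume–Capel spin glass empties abruptly at a critical crystal field $D_c$. Quantum annealing at $N=500$ places the collapse in $0.8<D_c<0.9$, and earlier nonrigorous estimates disagree with one another. We prove that $0.8797<D_c<0.8817$ in the thermodynamic limit, a window fifty times narrower. The vacancy fraction reaches a value between 37% and 49% and then jumps to 100%, across an extensive energy barrier. The upper bound on $D_c$ comes from a continuous replica symmetry breaking (RSB) trial state, which we control in closed form. The lower bound comes from a classical algorithm that runs in time $O(N^2)$ and is asymptotically within 0.23% of the optimal interaction energy per occupied site. No simulation or numerical solution of a variational problem is used.

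## I. Introduction

Ghosh [1] recently used a quantum annealer to study the Sherrington–Kirkpatrick (SK) model and its extension to spins that may be vacant. In the extended model, glassy order persisted to 36% vacancies at crystal field $D=0.8$ and had disappeared by $D=0.9$. For the undiluted model, continuous RSB has since been proved at positive and zero temperature [2,3]. Those theorems do not locate the collapse.

The extended model is due to Ghatak and Sherrington [4]. Its first-order transition has long been studied by replica methods [5–7], and the reported zero-temperature thresholds are as follows.

| Method | $D_c$ |
|---|---|
| Replica symmetry [5,6] | 0.899–0.900 |
| One-step RSB [6] | 0.881 |
| Two-step RSB (unpublished, quoted in [8]) | about 0.880 |
| Thouless–Anderson–Palmer (TAP) equations [9] | about 0.8 |
| TAP equations [8] | $0.858\pm0.008$ |
| Quantum annealing [1] | 0.8–0.9 |

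Da Costa and de Araújo [8] left the conflict between the TAP and replica values unexplained and asked for a definite determination. Panchenko [10] proved a Parisi formula for the model, and McKenna and Wu [11] recently studied its annealed number of local minima. The Parisi formula is an infimum over trial states. A trial state therefore bounds $D_c$ only from above, and no finite-step calculation can rule out the smaller TAP values.

Here we prove bounds from both sides, and they differ by $0.002$. To our knowledge this is the first rigorous determination of $D_c$ to two decimal places. It settles the conflict in favor of the replica prediction.

## II. Analytical approach

Let $S\in\{-1,0,1\}^N$, and let the $J_{ij}$, $i<j$, be independent $\mathcal N(0,1/N)$ variables. The Hamiltonian is

$$
H_{\rm BC}(S)=-X(S)+D|S|,\qquad X(S)=\sum_{i<j}J_{ij}S_iS_j,\qquad |S|=\sum_iS_i^2 .
$$

The vacancy fraction of $S$ is $1-|S|/N$. The vacuum $S=0$ has zero energy, so each sample has an exact collapse point

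$$
D_N=\max_{S\ne0}\frac{X(S)}{|S|}. \tag{1}
$$

The vacuum is the unique ground state for $D>D_N$, and it is not a ground state for $D<D_N$. We control $D_N$ through the optimum at fixed occupied density $\rho\in\{1/N,\dots,1\}$,

$$
e_N(\rho)=\frac1N\,\mathbb E\max_{|S|=\rho N}X(S).
$$

Throughout, $Z$ is a standard Gaussian variable with density $\phi$ and distribution function $\Phi$. Different occurrences of $Z$ in a sum are independent. We parametrize the density by a threshold $b\ge0$:

$$
\rho=2\Phi(-b),\qquad I=2\phi(b). \tag{2}
$$

Then $dI/d\rho=b$ and $d^2I/d\rho^2=-1/I$. The replica-symmetric value of $e_N(\rho)$ is $I\sqrt\rho$. All proofs are given in Methods.

## III. Two-sided bounds on the ground-state energy

**Continuous RSB in closed form.** The first bound holds at every system size.

**Theorem 1.** *Let $0\le\tau<1$ and $\sigma_\tau=\sqrt{1-3\tau/(2\pi)}$. If $\tau=0$ or $\sigma_\tau^2b^2\le1-\tau$, then*

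$$
e_N(\rho)\le\sqrt\rho\left(\sigma_\tau I+\frac{\rho\,\tau^{3/2}}{\sqrt{2\pi}}\right). \tag{3}
$$

For $b<1$ and small $\tau>0$, this is strictly below the replica-symmetric value.

We start from Guerra's bound [12] with the order parameter $3/\sqrt{2\pi(1-t)}$ on $1-\tau<t<1$, where $t$ is the overlap divided by $\rho$. The inverse square root is the familiar zero-temperature scaling form [13]. The new step is to evaluate this trial state without solving the Parisi equation. We split each Parisi step into a shift of quantiles and a Gaussian smoothing. Both preserve a one-crossing comparison with Gaussian laws, and that comparison closes the recursion on two moments.

**A constructive bound.** For $0\le s<1$ define

$$
F(s)=\left[\frac{e^{b^2s/(1+s)}+e^{-b^2s/(1-s)}}{2\sqrt{1-s^2}}\right]^{1/2}. \tag{4}
$$

**Theorem 2.** *Fix $b\ge0$ and $n\ge2$. A randomized algorithm using $n-1$ products of the coupling matrix with a vector returns $S\in\{-1,0,1\}^N$ such that, in probability as $N\to\infty$,*

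$$
\frac{|S|}N\to\rho,\qquad \frac{X(S)}N\to L_n\ \ge\ I^2\int_0^{1-1/n}F(s)\,ds. \tag{5}
$$

The algorithm belongs to the incremental family of Montanari [14] and El Alaoui, Montanari and Sellke [15]. We drive it with a martingale of Bass type [16] in place of the unknown Parisi solution. This makes the energy explicit and requires no assumption about gaps in the overlap distribution. As a check, $b=0$ and $n\to\infty$ give $\Gamma(3/4)/(\sqrt\pi\,\Gamma(5/4))=0.7627\ldots$, just below the SK value $0.763$.

## IV. Collapse via a single level crossing

The two bounds nearly meet at the densities that maximize (1).

**Theorem 3.**

*(i) $D_N$ converges almost surely to a constant $D_c$, and*

$$
\boxed{0.8797<D_c<0.8817.}
$$

*For all $N\ge2$ and $t>0$, $\;\mathbb P(|D_N-\mathbb ED_N|>t)\le2e^{-Nt^2}$.*

*(ii) There is $c>0$ such that the following hold with probability at least $1-e^{-cN}$ for large $N$.*

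- *At $D=D_N$, every ground state other than the vacuum has vacancy fraction in $(0.37,0.49)$.*
- *For every $D<D_N$, every ground state has vacancy fraction below $0.49$.*
- *At $D=D_N$, every sequence of single-site changes from a nonzero ground state to the vacuum passes through energy at least $0.022N$.*

*(iii) A classical algorithm using $O(N^2)$ arithmetic operations finds, with probability tending to one, a state with $X(S)/|S|>0.8797$. This state lies below the vacuum for every $D\le0.8797$.*

The glass thus survives beyond the 36% dilution reached in [1]. In each sample the collapse has zero width and empties more than half of all sites at once. Its position varies between samples by $O(N^{-1/2})$.

## V. Discussion and conclusions

The lower endpoint excludes both TAP estimates [8,9] as values of the limiting threshold. The upper endpoint excludes replica symmetry. The one-step value [6] is accurate to within $0.2\%$.

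Theorem 3 also clarifies the mechanism. The collapse was described in [1] as a cooperative avalanche. In equilibrium it is a crossing between two states separated by an extensive barrier. Near-optimal glassy states at this crossing can be found classically, since $0.8797/0.8817>0.9977$.

The results have three limitations:

- Our upper endpoint is proved analytically, but it is slightly larger than the numerically evaluated one- and two-step values. The third decimal of $D_c$ remains undetermined.
- The algorithmic guarantee takes $N\to\infty$ at a large fixed number of steps. It makes no claim about the sizes studied in [1].
- We do not decide whether the exact overlap distribution of the diluted glass is free of gaps.

## References

[1] K. Ghosh, arXiv:2511.06403.

[2] P. Lopatto, arXiv:2607.11756.

[3] H.-B. Chen, arXiv:2607.18032; OpenAI, *Full support of the zero-temperature Sherrington–Kirkpatrick order parameter*, preprint (2026).

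[4] S. K. Ghatak and D. Sherrington, J. Phys. C **10**, 3149 (1977).

[5] F. A. da Costa, C. S. O. Yokoi and S. R. A. Salinas, J. Phys. A **27**, 3365 (1994).

[6] H. Feldmann and R. Oppermann, J. Phys. A **33**, 1325 (2000).

[7] A. Crisanti and L. Leuzzi, arXiv:cond-mat/0204349.

[8] F. A. da Costa and J. M. de Araújo, arXiv:cond-mat/0005029.

[9] M. Rehker and R. Oppermann, J. Phys.: Condens. Matter **11**, 1537 (1999).

[10] D. Panchenko, arXiv:math/0405362.

[11] B. McKenna and Q. Wu, arXiv:2611.08374.

[12] F. Guerra, Commun. Math. Phys. **233**, 1 (2003).

[13] S. Pankov, Phys. Rev. Lett. **96**, 197204 (2006).

[14] A. Montanari, arXiv:1812.10897.

[15] A. El Alaoui, A. Montanari and M. Sellke, Ann. Probab. **49**, 2922 (2021).

[16] R. F. Bass, Lecture Notes in Math. **986**, 221 (1983).

[17] M. Aizenman, R. Sims and S. L. Starr, Phys. Rev. B **68**, 214403 (2003).

[18] S. Karlin, *Total Positivity* (Stanford University Press, 1968).

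[19] M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996).

[20] E. Bolthausen, Commun. Math. Phys. **325**, 333 (2014).

## Appendix: Methods

We complete $J$ to a symmetric matrix with independent $\mathcal N(0,2/N)$ diagonal entries. It then belongs to the Gaussian orthogonal ensemble (GOE).

### A. Guerra's bound at fixed density

The following is the zero-temperature form of a standard bound [10,12,17]. We recall its proof to fix the normalization and to cover finite $N$.

**Lemma 1.** *Let $0=t_0<\dots<t_r=1$, $\,0\le m_1\le\dots\le m_r$ and $a\ge0$. Set $\Psi_r(x)=(|x|-a)_+$ and*

$$
\Psi_{j-1}(x)=\frac1{m_j}\log\mathbb E\exp\!\Big[m_j\Psi_j\big(x+\sqrt{t_j-t_{j-1}}\,Z\big)\Big],
$$

*read as an ordinary expectation when $m_j=0$. Then*

$$
\frac{e_N(\rho)}{\sqrt\rho}\le\Psi_0(0)+\rho\Big[a-\frac14\sum_jm_j(t_j^2-t_{j-1}^2)\Big]. \tag{6}
$$

*Proof.* By continuity we may assume $0<m_1<\dots<m_r$. Take the tree with leaves $\alpha\in\mathbb N^r$. Label the children of each vertex of depth $j-1$ by an independent Poisson process of intensity $m_je^{-m_jx}dx$. Let $w_\alpha$ be the sum of the labels leading to $\alpha$. Since the $m_j$ increase strictly, $\mathbb E\max w_\alpha$ is finite.

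Write $t=t_{\alpha\wedge\alpha'}$, where $\alpha\wedge\alpha'$ is the depth of the last common ancestor. Take independent centered Gaussian fields $z_{1,\alpha},\dots,z_{N,\alpha}$ with covariance $t$, and $y_\alpha$ with covariance $N\rho t^2/2$. On $\{|S|=\rho N\}\times\mathbb N^r$, compare

$$
\frac{S^{\mathsf T}JS}{2\sqrt\rho}+y_\alpha\qquad\text{and}\qquad\sum_iS_iz_{i,\alpha}.
$$

Their variances agree. With $R=S\cdot S'/N$, the first covariance exceeds the second by $N(R-\rho t)^2/(2\rho)\ge0$. Slepian's inequality, applied conditionally on $w$, bounds the expected maximum of the first field plus $w_\alpha$ by that of the second field plus $w_\alpha$. Including the diagonal of $J$ only increases the expected maximum, by Jensen's inequality. Also,

$$
\sum_iS_iz_{i,\alpha}\le a\rho N+\sum_i(|z_{i,\alpha}|-a)_+ .
$$

Adding independent copies of a variable $Y$ to the points of a Poisson process of intensity $me^{-mx}dx$ translates its law by $m^{-1}\log\mathbb Ee^{mY}$. Apply this from the leaves to the root. The $z$ terms contribute $N\Psi_0(0)$, and $y$ contributes $\frac{N\rho}4\sum_jm_j(t_j^2-t_{j-1}^2)$. Subtracting $\mathbb E\max w_\alpha$ from both sides gives (6). ∎

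### B. A class of laws preserved by the recursion

Let $\mathcal C$ consist of the laws of $V=T(Z)$, where $T$ is odd, continuous and strictly increasing, and $T(z)/z$ is bounded and nondecreasing on $(0,\infty)$. This is the classical star ordering relative to the Gaussian.

Let $P$ be the distribution function of $V$ and $Q=P^{-1}$. Half of Gini's mean difference is

$$
\mathcal G(V)=\int P(1-P)\,dx=\int_0^1Q(u)(2u-1)\,du .
$$

**Lemma 2 (quantile shift).** *Suppose $V\in\mathcal C$ has a density bounded by a constant smaller than $1/\epsilon$. Then $Q(u)-\epsilon(u-\frac12)$ is the quantile function of a law $B_\epsilon V\in\mathcal C$, and*

$$
\mathcal G(B_\epsilon V)=\mathcal G(V)-\frac\epsilon6,\qquad
\operatorname{Var}B_\epsilon V=\operatorname{Var}V-\epsilon\,\mathcal G(V)+\frac{\epsilon^2}{12}. \tag{7}
$$

*Proof.* The density bound keeps the new quantile function strictly increasing. The new transport map is $T(z)-\epsilon(\Phi(z)-\frac12)$, and $(\Phi(z)-\frac12)/z$ decreases on $(0,\infty)$. So the new law is in $\mathcal C$. Integrating over $u$ gives (7). ∎

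**Lemma 3 (smoothing).** *If $V\in\mathcal C$ and $\delta>0$, then $V+\sqrt\delta Z\in\mathcal C$ and*

$$
\mathcal G(V+\sqrt\delta Z)^2\ge\mathcal G(V)^2+\frac\delta\pi. \tag{8}
$$

*Proof.* For $\theta>0$, consider the odd function $\Delta(x)=\mathbb P(V>x)-\mathbb P(\theta Z>x)$. The sign of $\Delta(\theta z)$ is that of $T(z)-\theta z$. Hence $T(z)/z$ is nondecreasing exactly when, for every $\theta$, there is $x_0\in[0,\infty]$ with $\Delta\le0$ on $(0,x_0)$ and $\Delta\ge0$ on $(x_0,\infty)$.

We use the variation-diminishing argument [18]. At $x>0$, the convolution of $\Delta$ with $\mathcal N(0,\delta)$ is a positive multiple of

$$
\int_0^\infty e^{-y^2/2\delta}\sinh(xy/\delta)\,\Delta(y)\,dy .
$$

If $x_0$ is $0$ or $\infty$, the sign is constant and unchanged. Otherwise divide by $\sinh(xx_0/\delta)$. The ratio of hyperbolic sines increases in $x$ for $y>x_0$ and decreases for $y<x_0$, so the quotient is nondecreasing in $x$.

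Thus $V+\sqrt\delta Z$ has the required sign pattern against every Gaussian of variance $\theta^2+\delta$. Against a Gaussian of variance at most $\delta$, the difference is nonnegative, because translation does not increase the Gaussian mass of a centered interval. The case $x_0=\infty$, which occurs for large $\theta$, shows that $T(z)/z$ remains bounded. This proves membership in $\mathcal C$.

Now let $p$, $T$ and $\mathcal G$ refer to $V+\sqrt tZ$ with $t>0$. The heat equation and Cauchy–Schwarz give

$$
\frac{d\mathcal G}{dt}=\int p^2dx=\int\frac{\phi^2}{T'}\,dz\ \ge\ \frac{(\int\phi^2)^2}{\int\phi^2T'}=\frac1{8\pi\int z\phi^2T\,dz}. \tag{9}
$$

Moreover,

$$
\mathcal G-4\int z\phi^2T\,dz=2\int_0^\infty\frac{T(z)}z\;z\phi(z)\big[2\Phi(z)-1-4z\phi(z)\big]\,dz .
$$

The bracket changes sign once, from negative to positive, since

$$
\frac{2\Phi(z)-1}{z\phi(z)}=2\int_0^1e^{z^2(1-u^2)/2}\,du
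$$

increases from $2$ to $\infty$. The integral on the right vanishes when $T(z)=z$. It is therefore nonnegative whenever $T(z)/z$ is nondecreasing.

It follows that $\int z\phi^2T\le\mathcal G/4$. Then (9) gives $d\mathcal G^2/dt\ge1/\pi$, and integration proves (8). ∎

**Lemma 4 (Gaussian comparison).** *Let $V\in\mathcal C$ with $\operatorname{Var}V\le\theta^2$. If $q>0$ and $0\le\beta\le\sqrt q$, then*

$$
\mathbb E\big(|V+\sqrt qZ|-\beta\big)_+\le\mathbb E\big(\sqrt{q+\theta^2}\,|Z|-\beta\big)_+ .
$$

*Proof.* Put $W(v)=\mathbb E(|v+\sqrt qZ|-\beta)_+$. Its second derivative is a positive multiple of $e^{-v^2/2q}\cosh(\beta v/q)$. This decreases for $v>0$ because $\beta^2\le q$. Hence $W'(v)/v$ decreases, and $\eta(x)=W(\sqrt x)$ is increasing and concave.

If $T(z)\le\theta z$ for all $z>0$, the claim follows from monotonicity. Otherwise $T(z)-\theta z$ passes from nonpositive to nonnegative at some finite $z_0\ge0$. Concavity then gives

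$$
\eta(T^2)-\eta(\theta^2z^2)\le\eta'(\theta^2z^2)\,(T^2-\theta^2z^2)\le\eta'(\theta^2z_0^2)\,(T^2-\theta^2z^2).
$$

The Gaussian expectation of the right side is nonpositive. ∎

### C. Proof of Theorem 1

For $\tau=0$, use Lemma 1 with $r=1$, $m_1=0$ and $a=b$, together with $\mathbb E(|Z|-b)_+=I-b\rho$. From now on let $\tau>0$.

**Trial state.** Fix $n\ge2$ and set

$$
\delta=\frac\tau n,\qquad \ell_k=\sqrt{\frac{k\delta}{2\pi}},\qquad \epsilon_k=6(\ell_k-\ell_{k-1})\ \ (k\ge1),\qquad\epsilon_0=\epsilon_1 .
$$

The $\epsilon_k$ are nonincreasing. In Lemma 1, use the exponent $0$ on $[0,1-\tau]$. For $0\le k<n$, use the exponent $\epsilon_k/\delta$ on $[1-(k+1)\delta,\,1-k\delta]$. Take

$$
\beta=\sigma_\tau b,\qquad a=\beta+\frac12\sum_{k<n}\epsilon_k .
$$

The bracket in (6) then equals

$$
\beta+\frac\delta2\sum_{k<n}\epsilon_k\Big(k+\frac12\Big)\ \xrightarrow[n\to\infty]{}\ \beta+3\int_0^\tau t\,d\sqrt{\frac t{2\pi}}=\beta+\frac{\tau^{3/2}}{\sqrt{2\pi}}. \tag{10}
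$$

**Moment recursion.** Define $V_0=0$, $V_1=\sqrt\delta Z$, and $V_{k+1}=B_{\epsilon_k}V_k+\sqrt\delta Z$ for $k\ge1$. For $k\ge1$, the density of $V_k$ is at most $1/\sqrt{2\pi\delta}$. Since $6<2\pi$, we have $\epsilon_k<\sqrt{2\pi\delta}$. Lemmas 2 and 3 therefore apply at each step, and $V_k\in\mathcal C$.

We claim that $\mathcal G(V_k)\ge\ell_k$. For $k=1$ this holds because $\mathcal G(V_1)=\sqrt{\delta/\pi}$. If it holds at $k$, then (7) gives $\mathcal G(B_{\epsilon_k}V_k)\ge\ell_{k-1}$, and (8) gives

$$
\mathcal G(V_{k+1})^2\ge\ell_{k-1}^2+\frac\delta\pi=\ell_{k+1}^2 .
$$

Using (7) again,

$$
\operatorname{Var}V_{k+1}-\operatorname{Var}V_k\le\delta-\epsilon_k\ell_k+\frac{\epsilon_k^2}{12}=\delta-3(\ell_k^2-\ell_{k-1}^2)=\Big(1-\frac3{2\pi}\Big)\delta .
$$

Summing over $k$,

$$
\operatorname{Var}V_n\le\theta_n^2:=\tau-\frac3{2\pi}(\tau-\delta). \tag{11}
$$

**Comparison with the Parisi recursion.** For a Lipschitz function $\Psi$, write

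$$
\Psi^\epsilon(x)=\sup_y\Big[\Psi(x+y)-\frac{y^2}{2\epsilon}\Big].
$$

Talagrand's inequality [19] states that the relative entropy of a law $\nu$ with respect to $\mathcal N(0,\delta)$ is at least $W_2^2/(2\delta)$. Here $W_2$ is the quadratic transport distance between the two laws. Inserting this into the Gibbs variational formula gives, for $m=\epsilon/\delta$,

$$
\frac1m\log\mathbb Ee^{m\Psi(x+\sqrt\delta Z)}\le\mathbb E\,\Psi^\epsilon(x+\sqrt\delta Z). \tag{12}
$$

Let $K_k(x)=\mathbb E(x+V_k)_+$. In terms of the quantile function $Q_k$ of $V_k$,

$$
K_k(x)=\max_{0\le u\le1}\Big[ux+\int_{1-u}^1Q_k\Big].
$$

Exchanging the two maximizations yields

$$
K_k^\epsilon(x)=\max_{0\le u\le1}\Big[u\Big(x+\frac\epsilon2\Big)+\int_{1-u}^1Q_k-\frac\epsilon2u(1-u)\Big].
$$

For $k\ge1$ and $\epsilon=\epsilon_k$, the right side is $\mathbb E(x+\epsilon_k/2+B_{\epsilon_k}V_k)_+$. For $k=0$ it is $(x+\epsilon/2)_+$. In both cases,

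$$
\mathbb EK_k^{\epsilon_k}(x+\sqrt\delta Z)=K_{k+1}(x+\epsilon_k/2). \tag{13}
$$

Next, for nondecreasing $K$ and any $a'$,

$$
\big[K(\cdot-a')+K(-\cdot-a')\big]^\epsilon(x)\le K^\epsilon(x-a')+K^\epsilon(-x-a'). \tag{14}
$$

Indeed, a displacement $y$ can increase only one of the two terms, and we charge the penalty to that term.

The terminal function is $K_0(x-a)+K_0(-x-a)$. By (12)–(14) and induction, the Parisi function after $k$ steps is at most

$$
K_k(x-a_k)+K_k(-x-a_k),\qquad a_k=a-\frac12\sum_{j<k}\epsilon_j .
$$

We have $a_n=\beta$, and the remaining step is an ordinary expectation with variance $1-\tau$. By hypothesis $\beta^2\le1-\tau$, so Lemma 4 and (11) give

$$
\Psi_0(0)\le\mathbb E\big(|V_n+\sqrt{1-\tau}\,Z|-\beta\big)_+\le\mathbb E\big(\sqrt{1-\tau+\theta_n^2}\,|Z|-\beta\big)_+ .
$$

As $n\to\infty$, the right side tends to $\sigma_\tau(I-b\rho)=\sigma_\tau I-\beta\rho$. Combining this with (6) and (10) proves (3). ∎

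### D. Proof of Theorem 2

**Algorithm.** Put $f(y)=\mathbf 1_{y>b}-\mathbf 1_{y<-b}$ and $\psi_k(y)=\mathbb Ef(y+\sqrt{1-k/n}\,Z)$. Draw independent standard Gaussian vectors $g_1,\zeta_1,\dots,\zeta_{n-1}\in\mathbb R^N$. For $k=1,\dots,n$, do the following.

1. Set $M^k=\psi_k\big((g_1+\dots+g_k)/\sqrt n\big)$ coordinatewise.
2. Obtain a unit vector $v_k$ from $M^k$ by Gram–Schmidt against $v_1,\dots,v_{k-1}$. If the residual vanishes, take any unit vector orthogonal to these. Let $\Pi_k$ project onto the span of $v_1,\dots,v_k$.
3. If $k<n$, set $g_{k+1}=\sqrt N(1-\Pi_k)Jv_k+\Pi_k\zeta_k$.

The output is $S=M^n$. It lies in $\{-1,0,1\}^N$ because $\psi_n=f$.

**Independence.** We use Gaussian conditioning, as in [20]. Condition on $g_1$ and on $\zeta_j$ and $Jv_j$ for $j<k$. These determine $v_k$. By induction and orthogonal invariance, the compression of $J$ to the range of $1-\Pi_{k-1}$ is still a GOE matrix with the same entry variances.

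Thus $v_k^{\mathsf T}Jv_k\sim\mathcal N(0,2/N)$, and $\sqrt N(1-\Pi_k)Jv_k$ is standard Gaussian on the range of $1-\Pi_k$. Consequently $g_1,\dots,g_n$ are independent standard Gaussian vectors.

**Energy.** Let $C(s)=\mathbb Ef(Z_1)f(Z_2)$ for standard Gaussians with correlation $s$. Differentiating the bivariate Gaussian density in $s$ gives

$$
C'(s)=\frac{e^{-b^2/(1+s)}+e^{-b^2/(1-s)}}{\pi\sqrt{1-s^2}}=I^2F(s)^2 . \tag{15}
$$

The sequences $(M_i^k)_{k\le n}$ are independent across $i$. Each is a bounded martingale with second moments $C(k/n)$, and $C(0)=0$. The law of large numbers gives $|S|/N\to\rho$ and

$$
\frac{S\cdot v_k}{\sqrt N}\to\sqrt{C\Big(\frac kn\Big)-C\Big(\frac{k-1}n\Big)},\qquad
\frac{S\cdot g_{k+1}}N\to\frac{\mathbb EZf(Z)}{\sqrt n}=\frac I{\sqrt n}.
$$

Since $S$ lies in the span of the $v_k$,

$$
\frac12S^{\mathsf T}JS=\frac12\sum_{k\le n}(S\cdot v_k)^2\,v_k^{\mathsf T}Jv_k+\sum_{k<n}\frac{S\cdot v_k}{\sqrt N}\;S\cdot(g_{k+1}-\Pi_k\zeta_k).
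$$

The first sum, the terms containing $\Pi_k\zeta_k$, and the contribution of the diagonal of $J$ are all $O(\sqrt N)$ in probability. Therefore

$$
\frac{X(S)}N\to L_n=I\sum_{k=1}^{n-1}\Big[\frac1n\int_{(k-1)/n}^{k/n}C'(s)\,ds\Big]^{1/2}\ge I\int_0^{1-1/n}\sqrt{C'(s)}\,ds,
$$

by Cauchy–Schwarz. With (15), this is (5). ∎

### E. Evaluation of the constants

The decimals below are values of elementary functions and of $\Phi$, and can be checked individually.

**Lower endpoint.** Take $b=0.57$, so that $I^2/\rho>0.80893$.

Since $f$ is odd, the Hermite expansion of $C$ gives $F(s)^2=\sum_jc_js^{2j}$ with $c_j\ge0$. Thus $F$ is the $\ell^2$ norm of a vector of nonnegative convex functions, and so is convex. The midpoint rule therefore underestimates its integral. The following values are rounded down.

| $s$ | $F(s)$ | $s$ | $F(s)$ |
|---|---|---|---|
| 0.05 | 1.00028 | 0.81 | 1.09519 |
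| 0.15 | 1.00257 | 0.83 | 1.10555 |
| 0.25 | 1.00720 | 0.85 | 1.11917 |
| 0.35 | 1.01427 | 0.87 | 1.13791 |
| 0.45 | 1.02395 | 0.89 | 1.16490 |
| 0.55 | 1.03649 | 0.91 | 1.20540 |
| 0.65 | 1.05245 | 0.93 | 1.26847 |
| 0.75 | 1.07428 | | |
| Sum | 8.21149 | Sum | 8.09659 |

Hence $\int_0^{0.8}F\ge0.821149$ and $\int_{0.8}^{0.94}F\ge0.161931$.

On $[0.94,1)$, dropping the second exponential in (4) gives $F(s)\ge(1-s)^{-1/4}G(s)$, where

$$
G(s)=2^{-1/2}(1+s)^{-1/4}\exp\frac{b^2s}{2(1+s)} .
$$

Here $(\log G)''=\frac14(1+s)^{-2}-b^2(1+s)^{-3}>0$. So $G$ lies above its tangent at $s=1$, and

$$
\int_{0.94}^1F\ge2^{-3/4}e^{b^2/4}\cdot\frac43(0.06)^{3/4}\Big[1+\frac{1-b^2}8\cdot\frac37\cdot0.06\Big]>0.10447 .
$$

Adding the three pieces gives $\int_0^1F>1.08755$, and hence

$$
\frac{I^2}\rho\int_0^1F>0.87975 . \tag{16}
$$

**Upper endpoint.** For $b\ge0.9$, that is $\rho\le0.36812\ldots$, use $\tau=0$. This gives $e_N(\rho)/\rho\le I/\sqrt\rho$.

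The derivative of $I/\sqrt\rho$ in $\rho$ has the sign of $2b-\phi(b)/\Phi(-b)$. This is positive at $b=0.9$, where $\phi(b)/\Phi(-b)<1.45$. It stays positive for larger $b$, because the Gaussian hazard rate has slope less than one. So throughout this range the bound is at most its value at $b=0.9$, which is below $0.8772$.

For $b\le0.9$, the choice $\tau=1/4$ is admissible. It gives $e_N(\rho)/\rho\le U(\rho)/\sqrt\rho$, where

$$
U(\rho)=\sigma I+\kappa\rho,\qquad\sigma=0.9384209\ldots,\qquad\kappa=0.0498677\ldots .
$$

Put $h_D(\rho)=U(\rho)-D\sqrt\rho$. For $0\le D\le0.8817$ and $\rho\ge0.36$,

$$
h_D''=-\frac\sigma I+\frac D{4\rho^{3/2}}\le-1.176+1.021<-0.15 .
$$

Three evaluations now suffice.

| $b$ | $\rho$ | $I$ | $U/\sqrt\rho$ |
|---|---|---|---|
| 0.482 | 0.629806 | 0.710381 | 0.87959 |
| 0.570 | 0.568678 | 0.678249 | 0.88163 |
| 0.658 | 0.510538 | 0.642574 | 0.87956 |

For $D=0.8817$, the middle point has $h_D<-5.4\times10^{-5}$ and

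$$
|h_D'|=\Big|\sigma b+\kappa-\frac D{2\sqrt\rho}\Big|<2\times10^{-4}.
$$

Strong concavity gives $\max h_D<-5.4\times10^{-5}+(2\times10^{-4})^2/0.3<-5\times10^{-5}$.

For $D=0.8797$, the concave function $h_D$ is positive at the middle point and negative at the other two. It is therefore negative beyond them.

Together with the case $b\ge0.9$, this proves for every $N$ that

$$
\frac{e_N(\rho)}\rho\le0.88165\ \ \text{for all }\rho,\qquad
\frac{e_N(\rho)}\rho\le0.8797\ \ \text{for }\rho\notin(0.51,0.63). \tag{17}
$$

### F. Proof of Theorem 3

**Concentration and the algorithm.** Each $X(S)/|S|$ is Gaussian with variance at most $1/(2N)$. So the maximum over any fixed set of configurations exceeds its mean by $t$ with probability at most $e^{-Nt^2}$, and likewise falls short of it. This proves the concentration claim in (i).

Apply the same bound at each of the $N$ densities and use (17). This gives

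$$
\mathbb ED_N\le0.88165+\sqrt{(\log N)/N}.
$$

Theorem 2 and (16), with $n$ large and fixed, prove (iii). Together with concentration, they also give $\liminf\mathbb ED_N>0.87975$.

**Size of the jump.** By (17) and a union bound, the following holds with probability at least $1-e^{-cN}$:

- all nonzero states with density outside $(0.51,0.63)$ have $X(S)/|S|<0.87972$;
- $D_N>0.87974$.

Every maximizer $S^*$ of (1) then has density in $(0.51,0.63)$. These maximizers are exactly the nonzero ground states at $D=D_N$.

If $S$ is a ground state at $D<D_N$, then

$$
(D_N-D)|S|\ge X(S)-D|S|\ge(D_N-D)|S^*| ,
$$

so $|S|\ge|S^*|$. This proves the first two claims in (ii).

**Barrier.** Take $b=1.5$, so that $\rho=0.13361\ldots$ and $I\sqrt\rho=0.09468\ldots$. Any single-site path from $S^*$ to the vacuum visits a state with $|S|=\lfloor\rho N\rfloor$. By Theorem 1 with $\tau=0$ and concentration, all such states have energy at least $0.022N$ at $D=D_N$, with exponentially high probability. This is because $0.8797\rho-I\sqrt\rho>0.0228$.

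**Existence of the limit.** Panchenko [10, Theorem 2] proves that $N^{-1}\mathbb E\log\sum_Se^{-H_{\rm BC}(S)/T}$ converges for every temperature $T>0$ and every $D$. After multiplication by $T$, this differs from $N^{-1}\mathbb E\max_S(X(S)-D|S|)$ by at most $T\log3$. Hence the latter also converges.

Suppose that $\liminf\mathbb ED_N<D<\limsup\mathbb ED_N$. Along one subsequence, the maximum is zero with exponentially high probability, so the limit is zero. Along another, it is at least $0.51N(D_N-D)$ with exponentially high probability, so the limit is positive. This is a contradiction.

Thus $\mathbb ED_N$ converges to some $D_c\in(0.87975,0.88165]$. Concentration and the Borel–Cantelli lemma give almost sure convergence of $D_N$. ∎
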